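\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Lo{\mathcal{L}}
\newcommand\pa{\partial}
\newcommand\tr{\operatorname{tr}}
\newcommand\sech{\operatorname{sech}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title{Classification of the shape preserving solitons of the coupled higher order nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all finite energy solutions of the $n$-component coupled higher order nonlinear Schr\"odinger equation whose total intensity travels without change of shape. Nothing is assumed about the phases, the polarization, the rate of decay or the scattering data. The solutions form exactly $2n$ classes, each given by an explicit formula. For smooth solutions it is enough that the shape be kept over an arbitrarily short distance. The speed and the intensity fix the solution up to a constant rotation. The known single and double hump solitons make up the first two classes, and for every $d\le 2n$ the $d$-th class contains solitons with exactly $d$ humps.
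\end{abstract}

\noindent{\it pacs} 02.30.Ik; 02.30.Jr; 05.45.Yv; 42.81.Dp

\section{Introduction}

An optical soliton is useful as a carrier of information because its intensity profile does not change along the fiber. For picosecond pulses this was predicted by Hasegawa and Tappert \cite{HT} from the nonlinear Schr\"odinger equation. Shorter pulses require the higher order equation of Kodama and Hasegawa \cite{KH}. Sasa and Satsuma \cite{SS} found an integrable case of that equation, and showed that its soliton can have two peaks.

When several fields share the fiber, the corresponding model is the coupled higher order nonlinear Schr\"odinger (CHNLS) equation \cite{NPSM},
\begin{equation}
\pa_zE_k-i\Big(\tfrac12\pa_\tau^2E_k+|E|^2E_k\Big)
+\epsilon\Big(\pa_\tau^3E_k+6|E|^2\pa_\tau E_k+3(\pa_\tau|E|^2)E_k\Big)=0 .
\label{chnls}
\end{equation}
Here $k=1,\dots,n$, $\epsilon\ne0$, and $|E|^2=\sum_k|E_k|^2$ is the total intensity. The coefficients are normalized as in \cite{SS}. Nandy \cite{Na} applied the inverse scattering method to this system and obtained its $N$-soliton solutions. He distinguished two classes of solitons, with one and with two local maxima. Multisoliton formulas have since been derived by Riemann--Hilbert and KP reduction methods, see for instance \cite{GHNO,WH,SLF,SF}. In these works solutions are constructed first, and shape preserving ones are then picked out among those of low order. This leaves open whether the list is complete, and whether more components allow more humps.

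For coupled cubic Schr\"odinger equations more is known. Multihump solitons were constructed in \cite{AKS,RSL}. The stationary states were classified by Frank, Gontier and Lewin \cite{FGL} for two components, and by Guo, Luo and Wei \cite{GLW1,GLW2} for three and then for any number. Those results concern a second order system in which each component is assumed to have a single frequency. For (\ref{chnls}) the linear operator is of third order, and its eigenvalues are embedded in the continuous spectrum. Exponential decay of a solitary wave is therefore not automatic. We are not aware of an earlier classification for (\ref{chnls}).

The aim of this paper is to give one, starting only from the condition that $|E|^2$ keeps its shape. We prove that every such solution belongs to one of $2n$ explicit classes, labelled by an order $d=1,\dots,2n$ (Theorem 1). The solitons of \cite{SS,Na} with one and two humps have $d\le2$. We also prove that every number of humps up to $2n$ occurs, and that no soliton has more than $3^n-1$ (Theorem 2). The explicit solutions are special cases of the standard Gram type multisolitons. What is new is the completeness of the list and the count of the humps. The idea of identifying a solution by its leading coefficients at infinity is taken from \cite{FGL,GLW1}.

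The plan is as follows. In section 2 a third order eigenvalue problem reduces the question to an ordinary differential equation. In section 3 two conserved quantities of that equation are used to exclude slow decay. In section 4 it is solved through a matrix Riccati system. The classification is completed in section 5, and the humps are counted in section 6. Section 7 contains concluding remarks.

\section{Eigenvalue problem}

Following \cite{SS,Na} we put
\[
E_k=q_k\,e^{\frac{i}{6\epsilon}(\tau-\frac{z}{18\epsilon})},\qquad
x=\tau-\frac{z}{12\epsilon},\qquad t=\epsilon z ,
\]
and we collect the fields into the real vector $u=\sqrt2\,(\Re q_1,\Im q_1,\dots,\Re q_n,\Im q_n)$. Then $|u|^2=2|E|^2$, and (\ref{chnls}) becomes
\begin{equation}
u_t+u_{xxx}+3|u|^2u_x+\tfrac32(|u|^2)_x\,u=0,\qquad u(t,x)\in\R^m ,
\label{mkdv}
\end{equation}
with $m=2n$. Our arguments hold for every $m\ge1$.

We call a nonzero solution of (\ref{mkdv}) a {\it pulse of speed} $c\in\R$ if
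\begin{equation}
|u(t,x+ct)|^2=w(x)\qquad (t\in I,\ x\in\R)
\label{rigid}
\end{equation}
for some function $w$, and one of the following holds:
\begin{itemize}
\item[(a)] $I=\R$, and $u\in C(\R;H^1)$ solves (\ref{mkdv}) in the sense of distributions;
\item[(b)] $I$ is any nonempty open interval, and $u\in C^\infty(I;H^r)$ for every $r$.
\end{itemize}
For a pulse, $v(t,x)=u(t,x+ct)$ solves the linear equation
\begin{equation}
v_t+\Lo v=0,\qquad \Lo=\pa_x^3+(3w-c)\pa_x+\tfrac32w' .
\label{lin}
\end{equation}
This is the Lax operator of the Kaup--Kupershmidt equation \cite{Ka}. Note that $w\in H^1$ and $w,w'\in L^1$. The operator $\Lo-\pa_x^3$ is skew-symmetric and bounded from $H^1$ to $L^2$. By the Kato--Rellich theorem, $\Lo$ is skew-adjoint on $L^2(\R;\C)$ with domain $H^3$.

We need two properties of the eigenvalue problem $\Lo\psi=i\omega\psi$, $\psi\in H^3$. The form
\[
B(\varphi,\psi)=\varphi''\bar\psi-\varphi'\bar\psi'+\varphi\bar\psi''+(3w-c)\varphi\bar\psi
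\]
satisfies $B'=(\Lo\varphi)\bar\psi+\varphi\,\overline{\Lo\psi}$. For two eigenfunctions with the same $\omega$ it is therefore constant, and the constant is zero. At $x=0$ it is a nondegenerate Hermitian form in the initial values $(\varphi,\varphi',\varphi'')\in\C^3$. Such a form cannot vanish on a two dimensional subspace. Hence {\it every eigenvalue is simple}.

Next let $\|\psi\|=1$, with $\|\cdot\|$ the $L^2$ norm. Integrating $B(\psi,\psi)=0$ gives
\[
3\|\psi'\|^2=\int(3w-c)|\psi|^2dx ,
\]
so $\|\psi'\|\le C$, where $C$ denotes constants depending only on $w$ and $c$. The equation then gives $\|\psi'''\|\le|\omega|+C$ and $|\omega|\le C\|\psi''\|+C$. Since $\|\psi''\|^2\le\|\psi'\|\,\|\psi'''\|$, {\it the eigenvalues form a bounded set}.

We now show that (a) implies (b). Pairing $v(t)$ with $e^{-t\Lo}\varphi$, $\varphi\in H^3$, shows that $v(t)=e^{-t\Lo}v(0)$. Let $F$ be a component of $v(0)$, and let $F_c$ be its projection on the continuous subspace of $\Lo$. Let $\chi$ be the indicator function of $[-L,L]$. By (\ref{rigid}),
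\[
\|F_c\|^2=\langle e^{-t\Lo}F,e^{-t\Lo}F_c\rangle
\le\|F\|\,\|\chi e^{-t\Lo}F_c\|+\|F\|\Big(\int_{|x|>L}w\,dx\Big)^{1/2}.
\]
The operator $\chi(\Lo+1)^{-1}$ is compact. By the RAGE theorem \cite[section 5.2]{Te}, the long time average of $\|\chi e^{-t\Lo}F_c\|$ is then zero. Letting $L\to\infty$ we get $F_c=0$.

Thus $v(0)$ has bounded spectrum, and every $\pa_t^jv=(-\Lo)^jv$ lies in $C(\R;H^3)$. If all $\pa_t^jv$ lie in $C(\R;H^r)$ with $r\ge3$, then $w\in H^r$, and (\ref{lin}) puts $\pa_x^3\pa_t^jv$ in $C(\R;H^{r-1})$. By induction (b) holds. We assume (b) from now on.

Call a function {\it static} if it does not depend on $t$, and write $\equiv$ for equality up to a static function. We claim that all the products
\[
g_{ab}=\pa_x^av\cdot\pa_x^bv
\]
are static. Suppose that this is known for $a+b\le2l$; for $l=0$ it is (\ref{rigid}). We use the relations
\[
\pa_xg_{ab}=g_{a+1,b}+g_{a,b+1},\qquad g_{a,a+1}=\tfrac12\pa_xg_{aa}.
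\]
They show that $g_{ab}\equiv0$ for $a+b=2l+1$. They also show that $g_{ab}\equiv\pm g_{l+1,l+1}$ for $a+b=2l+2$, with the minus sign for $g_{l,l+2}$. By (\ref{lin}),
\[
0=\pa_tg_{ll}\equiv-2g_{l,l+3}
=-2\pa_xg_{l,l+2}+\pa_xg_{l+1,l+1}\equiv3\,\pa_xg_{l+1,l+1}.
\]
Since $g_{l+1,l+1}$ vanishes at infinity, it is static. This proves the claim.

Let $r\le m$ be the largest integer for which $v,\pa_xv,\dots,\pa_x^{r-1}v$ are linearly independent in $\R^m$ at some point $x_0$. This condition involves only the $g_{ab}$, so it does not depend on $t$. On an interval $I_0$ around $x_0$ we have
\[
\pa_x^rv=\sum_{a<r}\beta_a(x)\,\pa_x^av .
\]
The $\beta_a$ are smooth and static, because they are computed from the $g_{ab}$. Let $\mathcal V$ be the $r$-dimensional solution space of this scalar differential equation on $I_0$. The components of $v(t)$ span $\mathcal V$, and those of $v_t=-\Lo v$ lie in it. Hence $\Lo\mathcal V\subset\mathcal V$.

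If $Q$ is the characteristic polynomial of $\Lo$ on $\mathcal V$, then $Q(\Lo)v$ is a smooth solution of (\ref{lin}) that vanishes on $I\times I_0$. We apply the unique continuation theorem of Saut and Scheurer \cite{SaSc}: a smooth solution of $y_t+y_{xxx}+r_1y_x+r_0y=0$, with bounded coefficients, that vanishes on $I\times I_0$ vanishes on $I\times\R$. Thus $Q(\Lo)v=0$. As $\Lo$ is skew-adjoint, $v$ is a finite sum
\[
v(t,x)=\sum_\omega e^{-i\omega t}a_\omega\psi_\omega(x),\qquad
\Lo\psi_\omega=i\omega\psi_\omega,\qquad 0\ne a_\omega\in\C^m .
\]

Each term of this sum is a polynomial in $\Lo$ applied to $v$. The Hermitian product of two terms is therefore a combination of the $g_{ab}$ with static coefficients. So
\[
e^{-i(\omega-\omega')t}\,(a_\omega\cdot\bar a_{\omega'})\,\psi_\omega\bar\psi_{\omega'}
\]
is static. No eigenfunction vanishes on an interval, and we conclude that $a_\omega\cdot\bar a_{\omega'}=0$ for $\omega\ne\omega'$.

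Because $v$ is real, we may take $\psi_{-\omega}=\bar\psi_\omega$ and $a_{-\omega}=\bar a_\omega$. For $\omega>0$ the vectors $\Re a_\omega$ and $\Im a_\omega$ are then orthogonal and of equal length. They are also orthogonal to the vectors belonging to other values of $|\omega|$. Let $0<\omega_1<\dots<\omega_N$ be the positive frequencies. Put $\nu=1$ if the frequency $\omega_0=0$ occurs, and $\nu=0$ otherwise. Normalizing the orthogonal vectors, we obtain
\begin{equation}
u(t,x)=R\,e^{t\Omega}\,U(x-ct),\qquad d=2N+\nu\le m .
\label{form}
\end{equation}
Here $R$ is a real $m\times d$ matrix with $R^TR=1$. The profile $U$ takes values in $\C^N\times\R^\nu$, which we identify with $\R^d$. Its entries $\varphi_j$ are nonzero eigenfunctions, $\Lo\varphi_j=i\omega_j\varphi_j$. The skew matrix $\Omega$ multiplies the $j$-th entry by $-i\omega_j$. Hence
\begin{equation}
U'''+(3w-c)U'+\tfrac32w'U+\Omega U=0,\qquad w=|U|^2 .
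\label{ode}
\end{equation}
We call $d$ the {\it order} of the pulse, and the $\varphi_j$ its {\it modes}.

\section{Conserved quantities}

Put $p=U''+2wU$ and $J=U'U^T-UU'^T$, so that $JU=wU'-\frac12w'U$. Equation (\ref{ode}) takes the form
\begin{equation}
(p-cU)'+(J+\Omega)U=0 .
\label{ode2}
\end{equation}
We have the identities
\[
2p\cdot U'=(|U'|^2+w^2)',\quad
2p\cdot JU=\big(w|U'|^2-\tfrac14w'^2\big)',\quad
p\cdot\Omega U=(U'\cdot\Omega U)' .
\]
Taking the product of (\ref{ode2}) with $2U$ and with $2p$, and integrating from $-\infty$, we find
\begin{align}
I_1&=2U\cdot p-|U'|^2-w^2-cw=0,\label{I1}\\
I_2&=|p|^2+w|U'|^2-\tfrac14w'^2-c(|U'|^2+w^2)+2U'\cdot\Omega U=0 .\label{I2}
\end{align}

The behaviour of a mode at infinity is governed by the cubic $\kappa^3-c\kappa=i\omega$. Its roots are symmetric under $\kappa\mapsto-\bar\kappa$. We call $\omega$ {\it admissible} if there is a root $\kappa=\eta+i\xi$ with $\eta>0$. In that case the roots are $\kappa$, $-\bar\kappa$ and $-2i\xi$, and
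\begin{equation}
\eta^2=c+3\xi^2,\qquad \omega=2\xi(c+4\xi^2).
\label{disp}
\end{equation}
For admissible $\omega\ge0$, both $\omega$ and $\eta$ increase strictly with $\xi\ge0$. If $\omega$ is not admissible, all three roots are imaginary. The discriminant of the cubic then gives
\begin{equation}
c=-3\gamma^2,\qquad |\omega|\le2\gamma^3\qquad\text{for some }\gamma\ge0 .
\label{nonadm}
\end{equation}

The vector $y_j=(\varphi_j,\varphi_j',\varphi_j'')$ solves $y_j'=(\Lambda_j+V(x))y_j$. Here $\Lambda_j$ is the companion matrix of the cubic, and the nonzero entries of $V$ are $-\frac32w'$ and $-3w$. Thus $V\in L^1$. When $\Lambda_j$ has distinct eigenvalues, Levinson's theorem \cite[chapter 3]{CL} gives a basis of solutions $e^{\kappa x}\big((1,\kappa,\kappa^2)+o(1)\big)$ as $x\to-\infty$, one for each root $\kappa$. If $\omega_j$ is admissible, only the root $\kappa_j=\eta_j+i\xi_j$ with $\eta_j>0$ gives decay. Hence
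\begin{equation}
y_j=e^{\kappa_jx}\big(b_j(1,\kappa_j,\kappa_j^2)+o(1)\big),\qquad x\to-\infty,\qquad b_j\ne0 .
\label{asym}
\end{equation}
Let $\delta>0$ be a lower bound for these $\eta_j$.

We now show that every $\omega_j$ is admissible. The delicate case is equality in (\ref{nonadm}), where a multiple root might allow algebraic decay. Suppose that some $\omega_j$ is not admissible, so that $c=-3\gamma^2$. Then $I_2+\gamma^2I_1=0$ reads
\begin{multline*}
|p+\gamma^2U|^2+\big(w|U'|^2-\tfrac14w'^2\big)+2\gamma^2w^2\\
+2\sum_j\Big(\gamma^2|\varphi_j'|^2+\gamma^4|\varphi_j|^2+\omega_j\Im(\bar\varphi_j'\varphi_j)\Big)=0 .
\end{multline*}
The second term is nonnegative by the Cauchy--Schwarz inequality. In the sum, the modes satisfying (\ref{nonadm}) give nonnegative terms. The others give $O(e^{2\delta x})$ as $x\to-\infty$. If $\gamma>0$, it follows that $w=O(e^{\delta x})$. If $\gamma=0$, it follows that $p=O(e^{\delta x})$, and (\ref{I1}) gives $w^2\le2U\cdot p$. Since $U$ and $U'$ are bounded, in both cases $w$, $w'$ and $V$ decay exponentially at $-\infty$.

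For the mode that is not admissible, $\Lambda_j$ has only imaginary eigenvalues, and $e^{\Lambda_js}=O(1+s^2)$. The function
\[
y_j(x)-\int_{-\infty}^xe^{\Lambda_j(x-s)}V(s)y_j(s)\,ds
\]
solves $y'=\Lambda_jy$ and tends to zero at $-\infty$, so it is zero. For $x$ sufficiently negative this gives $\sup_{s\le x}|y_j|\le\frac12\sup_{s\le x}|y_j|$. Then $\varphi_j$ vanishes identically, which is a contradiction. Thus (\ref{disp}) and (\ref{asym}) hold for all modes.

Finally, {\it the numbers $c$, $\omega_j$ and $b_j$ determine $U$}. To see this put $\zeta_j=e^{-\kappa_jx}y_j$. The eigenvalues of $\Lambda_j-\kappa_j$ are $0$, $-2\eta_j$ and $-\eta_j-3i\xi_j$. Hence $e^{(\Lambda_j-\kappa_j)s}$ is bounded for $s\ge0$, and (\ref{asym}) gives
\[
\zeta_j(x)=b_j(1,\kappa_j,\kappa_j^2)+\int_{-\infty}^xe^{(\Lambda_j-\kappa_j)(x-s)}V(s)\zeta_j(s)\,ds .
\]
The $\zeta_j$ are bounded for $x\le0$, and $V$ is linear in
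\[
w=\sum_le^{2\eta_lx}|\zeta_{l,1}|^2,\qquad
w'=2\sum_le^{2\eta_lx}\Re(\zeta_{l,2}\bar\zeta_{l,1}).
\]
For two profiles with the same data, let $M(x)=\sup_{s\le x}\sum_j|\zeta_j(s)-\tilde\zeta_j(s)|$. Subtracting the integral equations gives $M(x)\le C'e^{2\delta x}M(x)$ for $x\le0$, with a constant $C'$. The profiles therefore agree near $-\infty$. By uniqueness for (\ref{ode}) they agree everywhere.

\section{Riccati equations}

We now construct a profile for all data allowed by section 3. A constant phase of $\varphi_j$, or the sign of $\varphi_0$, can be absorbed in $R$, so we may take $b_j>0$. The data are then
\begin{equation}
c\in\R,\qquad 0<\xi_1<\dots<\xi_N,\qquad \eta_j=\sqrt{c+3\xi_j^2}>0,\qquad b_j>0 .
\label{data}
\end{equation}
If $\nu=1$ we need in addition $c>0$, and we include $\xi_0=0$, $\eta_0=\sqrt c$ and $b_0>0$.

Let $D$ and $S$ be the real $d\times d$ matrices that multiply the $j$-th entry of $\C^N\times\R^\nu$ by $2\eta_j$ and by $i\xi_j$. They commute, $D$ is positive and $S$ is skew. With $K=\frac12D+S$, the relations (\ref{disp}) become
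\begin{equation}
K^TK=c-4S^2,\qquad \Omega=8S^3-2cS .
\label{KS}
\end{equation}
Let $b\in\R^d$ be the vector with entries $b_j$, and define
\begin{equation}
f=e^{Kx}b,\qquad X=\int_{-\infty}^xff^T\,dx,\qquad U=D(D+X)^{-1}f .
\label{sol}
\end{equation}
Since $X\ge0$, the profile $U$ has no singularities.

Put $Y=D(D+X)^{-1}D$ and $T=Y-K^T$. Then $T-T^T=2S$ and $Y'=-UU^T$. From $KX+XK^T=ff^T$ we get
\begin{equation}
K(D+X)+(D+X)K^T-D^2=ff^T .
\label{lyap}
\end{equation}
Multiplying by $D(D+X)^{-1}$ on the left and by its transpose on the right gives $UU^T=YK+K^TY-Y^2$. Since $U=YD^{-1}f$, we also have
\[
U'=(YK-UU^T)D^{-1}f=(Y-K^T)U .
\]
We have thus obtained the Riccati system
\begin{equation}
U'=TU,\qquad T'=-UU^T,\qquad UU^T+TT^T=c-4S^2 .
\label{ric}
\end{equation}

This system implies (\ref{ode2}). First, $p=T^2U+wU$, and
\[
T^2=T(T^T+2S)=c-4S^2-UU^T+2TS .
\]
Hence $p-cU=2T^TSU$. As $U^TSU=0$, differentiation gives
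\begin{equation}
(p-cU)'=2T^TST\,U .
\label{dp}
\end{equation}
Secondly, by the last equation of (\ref{ric}),
\[
J=TUU^T-UU^TT^T=2cS-4TS^2+4S^2T^T-2TST^T .
\]
We insert
\[
TST^T=(T^T+2S)S(T-2S)=T^TST-2T^TS^2+2S^2T-4S^3
\]
and obtain
\begin{equation}
J=2cS-8S^3-2T^TST=-\Omega-2T^TST .
\label{J}
\end{equation}
Equations (\ref{dp}) and (\ref{J}) together give (\ref{ode2}).

The $d$ real components of $f$ are linearly independent functions, so $X(0)$ is positive definite. Since $X(x)=e^{Kx}X(0)e^{K^Tx}$, it follows that
\begin{equation}
Y(-\infty)=D,\qquad Y(+\infty)=0,\qquad \int_\R UU^Tdx=D .
\label{lim}
\end{equation}
By (\ref{ric}), $T$ and $U$ are bounded, and every derivative of $U$ is a bounded matrix times $U$. Hence $U\in H^r$ for all $r$.

Finally, $U=f-X(D+X)^{-1}f$, and the rows of $X$ belonging to the $j$-th mode are $o(e^{\eta_jx})$ as $x\to-\infty$. The $j$-th mode of $U$ is therefore $(b_j+o(1))e^{\kappa_jx}$, as required in (\ref{asym}).

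\section{General soliton solution}

Section 2 shows that every pulse has the form (\ref{form}). Section 3 shows that its profile is fixed by data of the form (\ref{data}). Section 4 gives a profile for all such data, and any such profile yields a pulse through (\ref{form}).

It remains to see what the intensity determines. Two pulses with the same $c$ and $w$ have the same operator $\Lo$, whose eigenvalues are simple. For distinct admissible $\omega\ge0$ the functions $|\psi_\omega|^2$ decay at distinct rates, so they are linearly independent. The decomposition $w=\sum_j|\varphi_j|^2$ is therefore unique, and it fixes the $\xi_j$ and the $b_j$. The two pulses can differ only in $R$. We have proved the following.

\medskip
\noindent{\bf Theorem 1.} {\it The pulses of (\ref{mkdv}), in either sense (a) or (b), are exactly the functions
\[
u(t,x)=R\,e^{t(8S^3-2cS)}\,U(x-ct),\qquad t\in I .
\]
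Here $1\le d=2N+\nu\le m$, the matrix $R$ is real of size $m\times d$ with $R^TR=1$, and $U$ is given by (\ref{sol}) with the data (\ref{data}). Odd orders occur only for $c>0$. The speed and the intensity determine the data, and they determine $u$ up to a constant orthogonal transformation. In particular the CHNLS equation has exactly $2n$ classes of shape preserving solitons, one for each order $d=1,\dots,2n$.}
\medskip

The intensity has a closed form. Let $\Delta=\det(1+D^{-1}X)$. By (\ref{lyap}),
\[
(\log\Delta)'=\tr\big((D+X)^{-1}ff^T\big)=\tr D-\tr Y ,
\]
and so $w=(\log\Delta)''$. Let $\mu_1,\dots,\mu_d$ be the eigenvalues of $K$, that is, $\eta_j\pm i\xi_j$ together with $\eta_0$ if $\nu=1$. To each of $\eta_j\pm i\xi_j$ we attach the weight $e_i=b_j^2e^{2\eta_jx}/(8\eta_j^2)$, and to $\eta_0$ the weight $e_i=b_0^2e^{2\eta_0x}/(4\eta_0^2)$. In a unitary eigenbasis of $K$, the matrix $X$ is a Cauchy matrix multiplied on both sides by diagonal matrices. Expanding $\Delta$ in principal minors gives
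\begin{equation}
\Delta=\sum_{P\subset\{1,\dots,d\}}\ \prod_{i\in P}e_i
\prod_{\substack{i,l\in P\\ i<l}}\left|\frac{\mu_i-\mu_l}{\mu_i+\bar\mu_l}\right|^2 .
\label{cauchy}
\end{equation}
From (\ref{lim}) and (\ref{ric}) we also read off the total power and a bound on the peak,
\[
\int_\R w\,dx=2\sum_{i=1}^d\Re\mu_i,\qquad
w\le\max_i|\mu_i|^2=c+4\max_j\xi_j^2 .
\]

The pulses can be located among the scattering data of \cite{Na}. After a constant unitary change of basis, the linear problem used there is
\[
\Psi_x=\begin{pmatrix}-i\lambda&u\\-u^T&i\lambda\end{pmatrix}\Psi .
\]
By (\ref{ric}), $\Gamma=(T+2i\lambda)^{-1}U$ satisfies $\Gamma'=U-2i\lambda\Gamma+\Gamma U^T\Gamma$, and the logarithmic derivative of $\det(T+2i\lambda)$ is $-U^T\Gamma$. Hence at $t=0$ a Jost solution is
\[
\Psi=e^{i\lambda x}\,\frac{\det(T+2i\lambda)}{\det(K+2i\lambda)}\begin{pmatrix}R\,\Gamma\\1\end{pmatrix},
\]
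where the poles of $\Gamma$ are cancelled by the determinant. As $x$ increases, $T$ goes from $K$ to $-K^T$. There is therefore no reflection, and the last diagonal element of the scattering matrix is
\[
\prod_{i=1}^d\frac{\lambda+i\mu_i/2}{\lambda-i\mu_i/2}.
\]
Absence of reflection, finiteness of the number of zeros and their simplicity are assumed in \cite{Na}. For a pulse they all follow from (\ref{rigid}).

For $m=2n$ the condition $d\le2n$ is the same as $N+\nu\le n$. We may then choose $R$ so that each mode occupies its own field,
\[
q_j=2^{-1/2}e^{-i\omega_jt}\varphi_j(x-ct),\qquad j=1,\dots,N ,
\]
with $q_{N+1}=2^{-1/2}\varphi_0(x-ct)$ if $\nu=1$. So every intensity profile of Theorem 1 is carried by a soliton in which each $|E_k|$ separately keeps its shape.

\section{Number of humps}

By a hump we mean a local maximum of $w$. For $d=1$, formula (\ref{cauchy}) gives $w=c\,\sech^2\sqrt c\,(x-x_0)$. For $d=2$ it gives $\Delta=1+2e_1+e_1^2/h^2$, where $h^2=1+\eta_1^2/\xi_1^2$. Then
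\[
w=4\eta_1^2\,\frac{1+h\cosh2y}{(h+\cosh2y)^2},\qquad y=\eta_1(x-x_0).
\]
The derivative of $w$ with respect to $\cosh2y$ has the sign of $h^2-2-h\cosh2y$. So there are two humps if $h>2$, that is if $c>0$, and there is one otherwise. This is the criterion of \cite{SS,Na}. Theorem 1 shows that for $n=1$ there are no other pulses.

We now take any order $d$, and suppose that
\begin{equation}
c>0,\qquad \xi_j\le\sqrt c/20\quad\text{for all }j .
\label{small}
\end{equation}
The $b_j$ are arbitrary. By the scaling $u\mapsto\rho\,u(\rho^3t,\rho x)$ we may set $c=1$. In operator norm, (\ref{KS}), (\ref{ric}) and (\ref{J}) then give
\[
\|S\|\le0.05,\quad 1\le K^TK\le1.01,\quad \|T\|^2\le1.01,\quad
\|\Omega\|\le0.101,\quad \|J\|\le0.202 .
\]
Note that $w>0$ everywhere, since $U'=TU$.

At a critical point of $w$ we have $JU=wU'$, so $\sqrt w\,|U'|\le0.202$. On the other hand, (\ref{ric}) gives $|T^TU|^2\ge w-w^2$, and $U'=T^TU+2SU$. At a critical point with $w\le1$ we therefore have
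\[
w\big(\sqrt{1-w}-0.1\big)\le0.202 .
\]
The left side is concave in $w$, and it exceeds $0.23$ at $w=\frac13$ and at $w=\frac23$. Hence no critical value lies in $[\frac13,\frac23]$.

By (\ref{I1}),
\[
w''=3|U'|^2+w(1-3w).
\]
A critical point with $w<\frac13$ is thus a strict minimum. At a critical point with $w>\frac23$ we have $3|U'|^2<0.19$ and $w(1-3w)<-\frac23$, so it is a strict maximum. It follows that each connected component of the set $\{w>\frac12\}$ contains exactly one hump, and that there are no other humps.

To count the components we use the symmetric matrix $A=T-S=Y-\frac12D$. Since $A'=-UU^T$, its ordered eigenvalues $\alpha_1,\dots,\alpha_d$ are continuous and nonincreasing in $x$. By (\ref{lim}), each of them passes from positive to negative values.

The matrix $TT^T=K^TK-UU^T$ is a rank one perturbation of $K^TK$. So all singular values of $T$ are at least $1$, except possibly the smallest one $s$, which satisfies
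\[
1-w\le s^2\le1.01-w .
\]
The singular values of $A$ differ from those of $T$ by at most $\|S\|$. Hence at each point at most one $\alpha_i$ has modulus below $0.95$, and $\min_i|\alpha_i|$ is within $0.05$ of $s$.

On the closure of a component of $\{w>\frac12\}$ we have $\min_i|\alpha_i|<0.77$. By continuity the minimum is attained by the same index $i$ throughout. At the two ends $w=\frac12$, and so $|\alpha_i|>0.65$. At the hump $w>\frac23$, and so $|\alpha_i|<0.64$. As $\alpha_i$ is monotone, it must change sign in the component.

Conversely, the zeros of each $\alpha_i$ form a nonempty interval, possibly a point. There $s\le0.05$ and $w>0.99$, so this interval lies in a single component, whose index is $i$. Components and indices are thus in one to one correspondence. Under (\ref{small}) the pulse has exactly $d$ humps.

Finally we bound the number of humps for arbitrary data. By (\ref{cauchy}),
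\[
\Delta=\sum_{l=0}^Mc_le^{\lambda_lx},\qquad c_l>0,\qquad \lambda_0<\dots<\lambda_M,\qquad M+1\le3^N2^\nu .
\]
Let $\Delta_\theta=\sum_lc_le^{\lambda_lx+\lambda_l^2\theta}$, which solves the heat equation, and put $W=\pa_x^2\log\Delta_\theta$. Then $Z=W_x$ satisfies
\[
Z_\theta=Z_{xx}+2(\pa_x\log\Delta_\theta)Z_x+6WZ .
\]
For $\theta$ in a compact interval, $Z$ has no zeros outside a fixed bounded interval of $x$. We use Sturm's theorem \cite{An}: for a solution of a linear parabolic equation with smooth coefficients that does not vanish at the ends of an interval, the number of zeros in the interval does not increase with time. It is therefore enough to count the zeros of $Z$ as $\theta\to-\infty$.

The ratio of the $l$-th term of $\Delta_\theta$ to the preceding one is $e^{(\lambda_l-\lambda_{l-1})(x-x_l)}$, where $x_l=-(\lambda_{l-1}+\lambda_l)\theta+O(1)$. The points $x_1<\dots<x_M$ separate without bound as $\theta\to-\infty$. Fix a large $L$, and consider the windows $|x-x_l|\le L$.

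On each interval outside the windows one term, say the $l$-th, dominates. The ratios $r_i$ of the other terms to it are uniformly small, and
\[
W_{xx}=\sum_{i\ne l}(\lambda_i-\lambda_l)^4r_i+O\Big(\big(\textstyle\sum_{i\ne l}r_i\big)^2\Big)>0 .
\]
In each window $W$ converges, with its derivatives, to a $\sech^2$ profile centred at $x_l$. Thus $Z$ has one zero in each window, one between neighbouring windows, and none in the two unbounded intervals. That makes $2M-1$ zeros. Hence $w'$, which is $Z$ at $\theta=0$, has at most $2M-1$ zeros, and $w$ has at most $M$ humps. Since $N+\nu\le n$, we arrive at the following.

\medskip
\noindent{\bf Theorem 2.} {\it A pulse of order $d$ that satisfies (\ref{small}) has exactly $d$ humps, for all values of the $b_j$. Every pulse of order $2N+\nu$ has at most $3^N2^\nu-1$ humps. Hence the $n$-component CHNLS equation has shape preserving solitons with any prescribed number of humps from $1$ to $2n$, and none with more than $3^n-1$.}
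\medskip

For two fields this gives solitons with three and four humps. The case $m=3$ of (\ref{mkdv}) is, up to time reversal, the focusing Sasa--Satsuma--mKdV system of one complex and one real field. Shi and Feng \cite{SF} found no double hump soliton with both fields present among its second order solutions. In the pulses of order three both fields are present, and under (\ref{small}) the total intensity has three humps.

\section{Conclusion}

We have found all finite energy solutions of the CHNLS equation whose total intensity travels without distortion. Such a solution is a superposition of finitely many orthogonally polarized eigenfunctions of a third order operator. It decays exponentially, it is reflectionless, and it is given by (\ref{form}) and (\ref{sol}). There are $2n$ classes, of which the single and double hump solitons of the inverse scattering literature occupy the first two. Each additional field adds two classes and allows at least $2n$ humps in all.

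We have not determined the largest possible number of humps for $n\ge2$. Theorem 2 places it between $2n$ and $3^n-1$, and these bounds agree only for $n=1$. Whether a pulse of order $d$ can have more than $d$ humps remains open.

\end{document}
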